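# Partial Identification through Stochastic Volatility without a Constant Impact Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study structural vector autoregressions in which the structural matrix drifts together with the volatilities and is subject to no zero or sign restrictions. We obtain three results. First, suppose that coefficients and log-variances load in any way on Gaussian random walks and first-order autoregressions with positive roots. Then a shock is identified if and only if its variance is not proportional to that of another shock, exactly as with a constant matrix. Second, no parametric law of motion is needed when changes in the equation of interest are uncorrelated with changes in the others. Such an equation is generically identified in systems of three or more variables. Third, when parameters drift slowly relative to the sample size, the posterior consistently recovers the identified equations. In the standard random-walk specification, the optimal rate for estimating them at a given date is generically $T^{-1/8}$.

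## 1. Introduction

This paper asks whether stochastic volatility identifies a shock in a structural vector autoregression (SVAR) when the transmission of shocks also changes. Since Sentana and Fiorentini (2001) and Rigobon (2003), identification through heteroskedasticity has rested on the assumption that variances move while the structural matrix stays fixed. Lewis (2021), Bertsche and Braun (2022) and Lütkepohl, Shang, Uzeda and Woźniak (2024, henceforth LSUW) extend the method to latent volatility and keep that assumption. The resulting condition is that the variance of the shock is proportional to no other variance; see Milunovich (2026) for a recent synthesis. LSUW close by proposing the study of models in which the impact matrix varies too.

Counting suggests that nothing survives in such models. Each date brings $N^2$ unknowns and only $N(N+1)/2$ covariances, and every sequence of rotations fits equally well. Accordingly, SVARs with drifting coefficients are identified by a recursive ordering (Primiceri, 2005), or by restrictions added to a rotation-invariant law of motion (Bognanni, 2018; Arias et al., 2024).

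We make three contributions. First, we show that the constant-matrix condition remains necessary and sufficient when all $N^2$ structural coefficients drift (Theorem 1). The result concerns the exact discrete-time model, with unknown hyperparameters and arbitrary correlation between the innovations to coefficients and log-variances. It involves no genericity condition. With Primiceri's block-diagonal innovation covariance the exact condition is weaker, and even homoskedastic shocks are typically identified (Theorem 2).

Our second contribution removes the parametric law of motion. If the innovations to one equation are uncorrelated with those to the remaining equations, that equation is generically identified for $N\ge3$. For $N\ge4$ the whole system is generically identified from uncorrelated coefficient innovations, however the volatilities comove (Theorem 3).

Our third contribution concerns inference. Posterior distributions concentrate on the identified equations and correctly count them (Theorem 4). An explicit estimator recovers the equations at a given date at rate $T^{-1/8}$, and no estimator does better, even with known hyperparameters (Theorem 5 and Corollary 2).

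Some restriction on the law of motion is unavoidable, as rotation-invariant models show. Theorem 1 uses the fact that the innovations to coefficients and *log*-variances have a constant covariance matrix. Theorem 3 replaces this functional form by an orthogonality restriction.

Two papers are closest to ours. Camehl and Woźniak (2025) let the structural matrix switch between finitely many regimes and apply the constant-matrix argument within each. Here the matrix need never take the same value twice. Huang et al. (2019) identify recursive systems with independent autoregressive coefficients and constant variances. They leave the case of stochastic variances open, and Corollary 1 settles it for first-order processes with positive roots. The orthogonality restriction formalises autonomy in the sense of Haavelmo (1944). Related ideas appear in Magnusson and Mavroeidis (2014), where the equation of interest is stable, and in Ghassami et al. (2018), where the system is recursive.

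Section 2 presents the model and Section 3 the exact identification conditions. Section 4 treats unspecified laws of motion, Section 5 covers inference, and Section 6 concludes. The longer proofs are in the Appendix.

### Notation

We write $|\cdot|$ for the Euclidean or Frobenius norm, $e_n$ for the $n$th unit vector, $[X,Y]$ for quadratic covariation and $[X]=[X,X]$. The constant $K$ may change from line to line. An asterisk marks objects belonging to a second structure.

## 2. SVARs with drifting coefficients and volatilities

Consider the $N$-variable model

$$y_t=A_tx_t+u_t,\qquad B_tu_t=w_t,\qquad w_{n.t}=e^{h_{n.t}/2}\varepsilon_{n.t}.\tag{2.1}$$

The vector $x_t$ contains lags and deterministic terms, and pre-sample values are fixed. The $\varepsilon_t$ are independent $\mathcal N(0,I_N)$ and independent of the parameter paths.

Let $b_{n.t}'$ be the rows of $B_t$, and let $C_t$ have rows $c_{n.t}'=e^{-h_{n.t}/2}b_{n.t}'$. The conditional covariance matrix $\Sigma_t$ of $u_t$ has inverse

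$$\Omega_t=C_t'C_t=\sum_{n=1}^N e^{-h_{n.t}}b_{n.t}b_{n.t}'.\tag{2.2}$$

We call $c_{n.t}$ *equation $n$*. It determines the coefficients of that equation under any normalisation. It also determines the impact $\Sigma_tc_{n.t}$ of a one-standard-deviation shock. The vector $\theta_t$ stacks all $b_{n.t}$ and $h_{n.t}$.

### The non-centred model

We apply the non-centred parameterisation to all of $\theta_t$:

$$\theta_t=\mu+Lz_t,\qquad z_{i.t}=\rho_iz_{i.t-1}+\upsilon_{i.t},\qquad 0<\rho_i\le1,\quad i=1,\dots,d.\tag{2.3}$$

The factors $z_i$ are independent and have independent standard normal innovations. Each starts from a fixed value or, if $\rho_i<1$, possibly from its stationary distribution.

A *structure* consists of a constant slope matrix $A$, the values of $d,\mu,L,\rho$ and the initial conditions. The only further requirement is that $B_1$ is almost surely nonsingular. Two structures are *observationally equivalent* if they imply the same distribution of $(y_t)_{t\ge1}$.

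The LSUW model with positive persistence is the case in which $B_t$ loads on no factor. Primiceri's specification of $(B_t,h_t)$ has unit roots and a triangular $B_t$.

### Continuous paths

Each $z_i$ is the restriction to integer dates of a diffusion $dz_i=(\log\rho_i)z_i\,ds+\varsigma_i\,d\beta_i$. Here the $\beta_i$ are independent Brownian motions and $\varsigma_i>0$. Setting $\theta(s)=\mu+Lz(s)$ gives a path with the following property, where $\Psi=L\,\mathrm{diag}(\varsigma_i^2)L'$.

**Assumption 1.** $\theta(\cdot)$ is a continuous semimartingale with $[\theta](s)=s\Psi$, where $\Psi$ is measurable at time zero. For each $s>0$, $B(s)$ is almost surely nonsingular.

Nonsingularity holds in (2.3) because $\det B$ is a nonzero polynomial in $z$, and $z(s)$ has a density. The interpolation adds no assumption to the model, as the next result shows.

**Proposition 1.** *Observationally equivalent structures imply the same distribution of the continuous path $\Omega(\cdot)$.*

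This is a latent-state counterpart of the absence of aliasing for reversible Markov processes (Hansen and Scheinkman, 1995).

Two observationally equivalent structures can therefore be realised on one probability space with $\Omega(\cdot)=\Omega^*(\cdot)$. One draws this path first and then each parameter path conditionally on it. Drawing $u_t\sim\mathcal N(0,\Sigma_t)$ then makes the two structures generate the same data.

## 3. Partial identification

**Definition 1.** Equation $n$ of a structure is *identified* within a class if the following holds for every observationally equivalent structure in the class and every joint realisation with $\Omega(\cdot)=\Omega^*(\cdot)$. Almost surely, at every date $t\ge1$, one of $\pm c_{n.t}'$ is a row of $C_t^*$.

This is identification up to sign and order. Economic labels require outside information, as they do with a constant matrix.

**Theorem 1.** *Within the class (2.1)–(2.3), equation $n$ is identified if and only if there is no $m\ne n$ for which $h_{n.t}-h_{m.t}$ is constant over time.*

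Thus a shock with any idiosyncratic volatility is identified. Its coefficients may drift, their innovations may be correlated with those of its volatility, and all other shocks may be unidentified. The proof also shows that the identified equations, up to sign and order, have the same joint distribution with the data in all observationally equivalent structures. In particular, they have the same smoothing distribution.

A common restriction on the innovations makes the condition weaker.

**Theorem 2.** *Consider the structures with all $\rho_i=1$, $h_0=0$ and $LL'=\mathrm{diag}(V_1,\dots,V_N,\Xi)$, where the blocks correspond to $b_1,\dots,b_N$ and $h$ and may be singular. Within this class, equation $n$ is identified if and only if there is no $m\neq n$ with both $h_m\equiv h_n$ and $V_m=V_n$.*

Both theorems follow from a result on paths. Under Assumption 1, write $n\sim m$ if $[h_n-h_m]=0$. For each equivalence class $J$, put $\Omega_J=\sum_{n\in J}c_nc_n'$.

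**Proposition 2.** *Let $\theta$ and $\theta^*$ be defined on one probability space and satisfy Assumption 1, each in its own filtration. Suppose that $\Omega(\cdot)=\Omega^*(\cdot)$. Then, almost surely, the following hold at every $s>0$ at which $\Omega(s)$ is nonsingular.*

*(a) The sets $\{\Omega_J(s)\}$ and $\{\Omega^*_{J^*}(s)\}$ coincide.*

*(b) Suppose that $\Psi$ and $\Psi^*$ are block diagonal as in Theorem 2. Then matched classes have the same value of $\Xi_{nn}$. Moreover, (a) still holds after each class is split according to the value of $e^{-h_n(s)}V_n$.*

The idea is as follows. The path of $\Omega$ reveals its quadratic covariation, then the covariation of that process, and so on. These iterated covariations determine the function (2.2) along entire straight lines through the current state. On such a line it equals

$$\sum_{n=1}^N e^{-\tau\gamma_n}\,e^{-h_n}(b_n+\tau d_n)(b_n+\tau d_n)',\qquad\tau\in\mathbb R,\tag{3.1}$$

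where $(d_n,\gamma_n)$ are the components of the direction. Coefficients enter (3.1) polynomially and volatilities exponentially. Terms with different exponents can therefore be separated.

*Proof of Theorems 1 and 2.* In (2.3), $n\sim m$ holds exactly when $h_n$ and $h_m$ have the same row of $L$, that is, when $h_n-h_m$ is constant. If $\{n\}$ is a class, Proposition 2(a) gives $c_{n.t}c_{n.t}'=\Omega^*_{J^*}(t)$ for some $J^*$. The right-hand side has rank $|J^*|$. Hence $J^*=\{m\}$ and $c^*_{m.t}=\pm c_{n.t}$. Part (b) gives sufficiency in Theorem 2 in the same way.

Conversely, let $h_n-h_m$ be constant. After rescaling $b_m$, we may take $h_n=h_m$. Rotating $(b_n,b_m)$ by the angle $\pi/4$ gives another structure of the form (2.3) with the same $\Omega(\cdot)$. None of its equations is $\pm c_{n.t}$. If $V_n=V_m$, the rotation also preserves block diagonality. ∎

**Corollary 1.** *(a) The impulse responses to the shock of an identified equation are identified up to sign at every date.*

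*(b) Suppose that no two variances are proportional, that $B_t$ has a unit diagonal, and that $B_t$ is triangular after some fixed reordering of the variables. Then every observationally equivalent structure with a unit diagonal has the same distribution of $(B_t,h_t)_{t\ge1}$. In particular, the causal graph is identified.*

*Proof.* (a) The responses are $\Phi_i\Sigma_tc_{n.t}$, where the $\Phi_i$ are the reduced-form moving-average matrices.

(b) By Theorem 1, $C_t^*$ is a signed row permutation of $C_t$. As in Shimizu et al. (2006), only the identity permutation leaves no zero on the diagonal. Both diagonals are positive, so $C^*_t=C_t$. The unit diagonal then determines $B_t$ and $h_t$. ∎

## 4. Identification without a parametric law of motion

We now let the innovation covariance of the parameters change freely.

**Assumption 2.** $\theta(\cdot)$ is a continuous Itô process with drift $\nu(s)$ and $d[\theta]=\Psi(s)\,ds$, where $\Psi(\cdot)$ is continuous and adapted. For each $s>0$, $B(s)$ is almost surely nonsingular.

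Equation $n$ is *autonomous* if $[c_n,c_m]=0$ for all $m\neq n$. This places no restriction on how the other equations move together. The *coefficients are autonomous* if $[b_n,b_m]=0$ and $[b_n,h_m]=0$ for all $n\ne m$. This places no restriction on how the volatilities move together.

Fix a date $s$. The reduced-form path determines $\Sigma=\Sigma(s)$ and the spot covariation matrix $F$ of $\mathrm{vec}\,\Sigma$. We write

$$F(x,y;z,w)=\frac{d}{ds}\,[x'\Sigma y,\;z'\Sigma w].$$

A *candidate* is a matrix $\tilde C$ with rows $\tilde c_i'$ and $\tilde C\Sigma\tilde C'=I_N$. Equivalently, $\tilde C=QC$ for an orthogonal $Q$ with rows $q_i'$. Define

$$R_n(\tilde C)^2=\sum_{k,l\ne n}F(\tilde c_n,\tilde c_n;\tilde c_k,\tilde c_l)^2,\qquad R(\tilde C)^2=\sum_{k\ne l}\ \sum_{i,j\notin\{k,l\}}F(\tilde c_i,\tilde c_j;\tilde c_k,\tilde c_l)^2 .$$

Both criteria can be computed from the reduced form. Finally, let $dG=dC\,C^{-1}$, and let $W_{nm}$ be the spot covariation matrix between rows $n$ and $m$ of $G$.

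**Theorem 3.** *If equation $n$ is autonomous, then $R_n(C)=0$. If the coefficients are autonomous, then $R(C)=0$.*

*Conversely, fix any values of $W_{nm}$, $n\ne m$. For all $(W_{11},\dots,W_{NN})$ outside a semi-algebraic set of measure zero, there is $\kappa>0$ such that every candidate $\tilde C=QC$ satisfies:*

*(a) if $N\ge3$, then $R_n(\tilde C)\ge\kappa\min_{m,\pm}|q_n\pm e_m|$ for every $n$;*

*(b) if $N\ge4$, then $R(\tilde C)\ge\kappa\min_P|Q-P|$, where $P$ ranges over the signed permutation matrices.*

By (a), every row that solves $R_n=0$ is a true equation, and every autonomous equation is among the solutions. The researcher need not know beforehand which equations are autonomous. By (b), the whole matrix is identified in the presence of common volatility factors. The restrictions are zeros in a fourth-order tensor, as in Mesters and Zwiernik (2024), who study a constant mixing matrix.

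Part (a) fails for $N=2$. The single restriction then has the form $a_0+a_1\cos4\alpha+a_2\sin4\alpha=0$ in the rotation angle $\alpha$. Under autonomy, the root at zero is generically simple, and this forces a second root in $(0,\pi/2)$.

## 5. Bayesian verification and estimation precision

To study estimation at a given date, we let the parameters move slowly relative to the sample size, in the spirit of Giraitis et al. (2014). Specifically, $\theta_t=\theta(t/T)$ and $A_t=A(t/T)$ for $t=1,\dots,T$. If $\theta$ is a Brownian motion, this is exactly the random-walk model with innovation covariance $\Psi/T$. The slopes may now drift too.

**Assumption 3.** $A(\cdot)$ is almost surely Hölder continuous of every order below $1/2$. For all $s\in(0,1)$ and $\eta>0$, $\max\{|x_t|:sT\le t\le sT+4T^{3/4}\}=O_P(T^\eta)$.

### 5.1. Verifying identification

**Theorem 4.** *Let $(\theta,A)$ be drawn from a prior under which Assumptions 1 and 3 hold. Let the data be generated by (2.1), and let $\theta^\circ$ be a posterior draw. For each $s\in(0,1)$, the Hausdorff distance between the sets $\{(\Omega_J(s),|J|)\}$ computed from $\theta$ and from $\theta^\circ$ tends to zero in probability. If $\Psi$ is block diagonal under the prior, then $\theta$ and $\theta^\circ$ have the same number of shocks with $\Xi_{nn}=0$, with probability tending to one.*

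The posterior thus learns how many equations are identified through volatility and what they are. Bayes factors between hypotheses on that number are consistent, provided each hypothesis has positive prior probability. As in Doob's theorem, the probabilities average over the prior.

### 5.2. The optimal rate

Fix $s\in(0,1)$. Put $\ell=\lfloor T^{1/2}\rfloor$, $k=\lfloor T^{1/4}\rfloor$ and $\Delta=\ell/T$. Form $k+2$ consecutive blocks $I_j$ of $\ell$ observations, starting at $\lceil sT\rceil$. Let $Y_j$ and $X_j$ have rows $y_t'$ and $x_t'$ for $t\in I_j$. The ridge residual covariance matrices are

$$\hat\Sigma_j=\ell^{-1}Y_j'(I+X_jX_j')^{-1}Y_j .$$

With $v_j=\mathrm{vec}\,\hat\Sigma_j$ and $v^{\otimes2}=vv'$, set $\hat\Sigma=\hat\Sigma_1$ and

$$\hat F=\frac1{k\Delta}\sum_{j=1}^k\left\{(v_{j+2}-v_j)^{\otimes2}-(v_{j+1}-v_j)^{\otimes2}\right\}.\tag{5.1}$$

Block averaging is borrowed from the pre-averaging method of Jacod et al. (2009). The subtraction in (5.1) removes the bias due to sampling noise. Define $\hat R_n$, $\hat R$ and the candidates using $(\hat\Sigma,\hat F)$ in place of $(\Sigma,F)$.

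**Theorem 5.** *(a) Let Assumptions 2 and 3 hold. Suppose that $\sup_rE(|\nu(r)|^4+|\Psi(r)|^4)<\infty$ and $E|\Psi(r)-\Psi(s)|\le K|r-s|^{1/2}$. Suppose also that the exceptional set of Theorem 3 is almost surely avoided at date $s$.*

- *Let $N\ge3$ and let $n_0\geq1$ equations be autonomous. The first $n_0$ rows of a minimiser of $\sum_{n\le n_0}\hat R_n^2$ are within $O_P(T^{-1/8})$ of $n_0$ distinct rows of $C(s)$, up to signs.*
- *Let $N\ge4$ and let the coefficients be autonomous. A minimiser of $\hat R$ is within $O_P(T^{-1/8})$ of a signed row permutation of $C(s)$.*

*(b) Let $\theta$ be a Brownian motion that satisfies Assumption 1 and is independent of $A(\cdot)$. Suppose that its initial value and $\Psi=\mathrm{diag}(V_1,\dots,V_N,\Xi)$ are fixed and known, with $V_1,V_2$ positive definite. Then all estimators $\hat c_1,\dots,\hat c_N$ satisfy*

$$\lim_{\kappa\downarrow0}\ \limsup_{T\to\infty}\ P\Big(\min_{i,\pm}|\hat c_i\pm c_1(s)|\le\kappa T^{-1/8}\Big)=0 .$$

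**Corollary 2.** *Let $\theta$ be a Brownian motion with a fixed initial value and $\Psi=\mathrm{diag}(V_1,\dots,V_N,\Xi)$. Let the slopes be constant and stable and the deterministic terms bounded. Suppose that $N\ge4$, or that $N=3$ and $\Xi$ is diagonal. For almost every positive definite $(V_1,\dots,V_N)$, the optimal rate for estimating $C(s)$ up to the signs and order of its rows is $T^{-1/8}$.*

The same exponent governs the estimation of spot volatility under microstructure noise (Munk and Schmidt-Hieber, 2010). Here the lower bound holds within a fully known model, so it also limits how fast any posterior can contract. This quantifies, for drifting systems, the concern of Montiel Olea et al. (2022) that identification from higher moments demands much of the data.

## 6. Conclusion

This paper has shown that identification through stochastic volatility does not require a constant impact matrix. First, under the usual Gaussian laws of motion, non-proportional variances remain necessary and sufficient. Second, without a parametric law of motion, autonomy generically identifies an equation. Third, identification can be verified consistently, but drift limits precision at a given date to the rate $T^{-1/8}$. Credible economic restrictions can therefore remain valuable even where they are not needed for identification.

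Our results assume that the parameter paths are independent of the standardised shocks, which excludes leverage effects. The upper bound on the rate is proved only under autonomy. The rate under arbitrary correlations, and the possibly faster estimation of time-averaged responses, remain open.

## Appendix A. Proofs

### A.1. Proof of Proposition 1

Given the past, $y_t$ is distributed symmetrically about $Ax_t$. A distribution has at most one centre of symmetry. Observationally equivalent structures therefore have $Ax_t=A^*x_t$ almost surely and imply the same distribution of $(u_t)_{t\ge1}$.

Fix vectors $\xi_1,\dots,\xi_k$ and put $\psi_j(z)=\exp\{-\xi_j'\Sigma(z)\xi_j/2\}$. For positive gaps $g_1,\dots,g_k$, let $t_j=g_1+\dots+g_j$ and

$$H(g_1,\dots,g_k)=E\prod_{j=1}^k\psi_j(z(t_j)).$$

For integer gaps, $H$ is the characteristic function of $(u_{t_1},\dots,u_{t_k})$. So $H=H^*$ at integer gaps. We extend this equality to all positive gaps.

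Let $d_1$ be the number of unit roots and $\pi$ the stationary distribution of the other factors. The transition semigroup $P_g$ of $z$ is symmetric with respect to $\mathrm{Leb}\otimes\pi$. For $\epsilon>0$, the density $p_\epsilon$ of $z(\epsilon)$ with respect to this measure belongs to $\mathcal B=L^1(\mathbb R^{d_1};L^2(\pi))$. For $\epsilon<\min(g_1,1/2)$,

$$H=\int\psi_kP_{g_k}\psi_{k-1}\cdots P_{g_2}\psi_1P_{g_1-\epsilon}\,p_\epsilon\ d(\mathrm{Leb}\otimes\pi).$$

Multiplication by $\psi_j$ and integration are bounded operations on $\mathcal B$. The operator $P_g$ is the product of two factors:

- The Ornstein–Uhlenbeck semigroup is self-adjoint and contractive on $L^2(\pi)$. It extends analytically to $\mathrm{Re}\,g>0$ with norm at most one.
- The heat kernel $(2\pi g)^{-d_1/2}e^{-|x|^2/2g}$ is analytic on $\mathrm{Re}\,g>0$ as an element of $L^1$, with norm $(|g|/\mathrm{Re}\,g)^{d_1/2}$.

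Hence, as a function of any one gap, $H$ is analytic on $\mathrm{Re}\,g>\epsilon$ and grows at most polynomially on $\mathrm{Re}\,g\ge1$.

Dividing $H-H^*$ by a power of $g$ gives a bounded analytic function on $\mathrm{Re}\,g>1$ that vanishes at $2,3,\dots$. The zeros $\zeta_i$ of a nonzero bounded analytic function on the right half-plane satisfy the Blaschke condition $\sum_i\mathrm{Re}\,\zeta_i/(1+|\zeta_i|^2)<\infty$. The positive integers violate it, so the function is zero. Treating the gaps one at a time, and letting $\epsilon\downarrow 0$, gives $H=H^*$ for all positive gaps.

Now let groups of dates coalesce. Since $\Sigma$ is almost surely continuous at any fixed positive date, the two structures give the same value of $E\exp\{-\sum_j\mathrm{tr}(S_j\Sigma(t_j))\}$ for all positive semidefinite $S_j$. These Laplace transforms determine the finite-dimensional distributions of $\Sigma$. They therefore determine the distribution of the continuous path $\Omega$. ∎

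### A.2. Proof of Proposition 2

We begin with a lemma. For smooth functions of the state, let $\Gamma(f,g)=\nabla f'\,\Psi\,\nabla g$, and define $\Gamma^*$ likewise. This is the carré du champ operator. Its use to express second derivatives is standard (Bakry et al., 2014). The lemma parallels the fact that Riemannian submersions preserve horizontal geodesics (O'Neill, 1967).

**Lemma A.1.** *Let $\theta,\theta^*$ satisfy Assumption 1, and let $\phi,f,\phi^*,f^*$ be real-analytic on the whole state space. Almost surely, the following holds for every open interval $I$ on which $\phi(\theta)=\phi^*(\theta^*)$ and $f(\theta)=f^*(\theta^*)$:*

$$\phi\big(\theta(s)+\tau\Psi\nabla f(\theta(s))\big)=\phi^*\big(\theta^*(s)+\tau\Psi^*\nabla f^*(\theta^*(s))\big),\qquad s\in I,\ \tau\in\mathbb R .$$

*Proof.* Say that $g$ and $g^*$ *match* on $I$ if $g(\theta)=g^*(\theta^*)$ there. By Itô's formula,

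$$d[g_1(\theta),g_2(\theta)]=\Gamma(g_1,g_2)(\theta)\,ds.$$

Over an interval with rational endpoints, this covariation is the limit in probability of sums of products of increments. These sums do not involve the filtration. Therefore, outside a null set, whenever $g_1,g_2$ match $g_1^*,g_2^*$ on $I$, the integrals of $\Gamma(g_1,g_2)$ and $\Gamma^*(g_1^*,g_2^*)$ agree on all rational subintervals. By continuity, these two functions match on $I$.

Call an *expression* anything built from $\phi$ and $f$ by $\Gamma$ and rational linear combinations. There are countably many expressions. Almost surely, each matches its starred version on $I$.

Define

$$D_k(\phi;f_1,\dots,f_k)=\nabla^k\phi\,[\Psi\nabla f_1,\dots,\Psi\nabla f_k],\qquad D_k(\phi;f)=D_k(\phi;f,\dots,f).$$

We claim that $D_k(\phi;f)$ is given by an expression whose form does not depend on $\phi$, $f$ or $\Psi$. For $k=1$ it is $\Gamma(\phi,f)$. Since $\Psi$ does not depend on the state, $\nabla\Gamma(f,f)=2\nabla^2f\,\Psi\nabla f$. The product rule then gives

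$$D_{k+1}(\phi;f)=\Gamma\big(f,D_k(\phi;f)\big)-\tfrac k2\,D_k\big(\phi;f,\dots,f,\Gamma(f,f)\big).$$

The quantity $kD_k(\phi;f,\dots,f,\Gamma(f,f))$ is the linear coefficient of the polynomial $j\mapsto D_k(\phi;f+j\Gamma(f,f))$. It is therefore a fixed rational combination of the values of that polynomial at $j=0,\dots,k$. Those values are expressions by the induction hypothesis, which proves the claim.

Finally, $D_k(\phi;f)(\theta(s))$ is the $k$th derivative at $\tau=0$ of the left-hand side in the lemma. Both sides are analytic in $\tau$ and have the same Taylor coefficients. ∎

We regard $\Omega$ as the function (2.2) of the state. We use the standard fact that a sum $\sum_ie^{-\tau\gamma_i}p_i(\tau)$, with distinct real $\gamma_i$ and nonzero polynomials $p_i$, determines the pairs $(\gamma_i,p_i)$. When terms with equal exponents are collected in (3.1), each polynomial has as its value at zero a nonempty sum of matrices $c_nc_n'$. At a nonsingular date, none of these polynomials vanishes.

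*Part (a).* Let $n\not\sim m$ and $v=\Psi\nabla(h_n-h_m)$. This vector does not depend on the state, and $\Gamma(h_n-h_m,\Omega)=\partial_v\Omega$. We first show that $\partial_v\Omega(\theta(s))$ almost surely vanishes on no interval of nonsingular dates.

Suppose it did. Apply Lemma A.1 with $\theta^*=\theta$, $f=f^*=h_n-h_m$, $\phi$ an entry of $\partial_v\Omega$, and $\phi^*=0$. It follows that $\Omega(\theta(s)+\tau v)$ is constant in $\tau$. But in (3.1) for this direction, $\gamma_n-\gamma_m=\Gamma(h_n-h_m,h_n-h_m)>0$. Some exponent is therefore nonzero, which is a contradiction.

Hence, on an open dense subset of the nonsingular dates, all matrices $\Gamma(h_n-h_m,\Omega)$ with $n\not\sim m$ are nonzero, and so are their counterparts in the starred structure. Fix such a date. Choose a rational symmetric matrix $S$ orthogonal to none of these finitely many matrices.

Apply Lemma A.1, simultaneously for all rational $S$, with $f=\mathrm{tr}(S\Omega)$ and $\phi$ ranging over the entries of $\Omega$. The two structures give the same function (3.1), with $\gamma_n=\mathrm{tr}\{S\,\Gamma(h_n,\Omega)\}$. If $n\sim m$, then $\Psi\nabla(h_n-h_m)=0$, so $\gamma_n=\gamma_m$. If $n\not\sim m$, then $\gamma_n\ne\gamma_m$ by the choice of $S$.

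The polynomials attached to the distinct exponents thus take the values $\Omega_J(s)$ at $\tau=0$. The same holds in the starred structure, so the two sets coincide. Continuity extends the equality to all nonsingular dates.

*Part (b).* At a nonsingular date the $\Omega_J$ are distinct. The correspondence $J\leftrightarrow J^*$ is therefore constant on an interval around that date. For $n,m\in J$, all $\Xi_{nm}$ equal one number $\omega^2$.

Apply Lemma A.1 with $\phi=f=\mathrm{tr}\,\Omega_J$. The single exponent is $\Gamma(h_n,f)=-\omega^2\,\mathrm{tr}\,\Omega_J$. So $\omega^2$ is the same for $J$ and $J^*$.

Put $U_n=e^{-h_n}V_n$. For rational $x$, let

$$Z_k=\sum_{n\in J}(x'U_nx)^k(x'c_n)^2.$$

Differentiating with respect to $b$ and $h$ gives

$$\Gamma(Z_0,Z_k)=4Z_{k+1}+(k+1)\,\omega^2Z_0Z_k .$$

Since $Z_0=x'\Omega_Jx$ matches its starred version, every $Z_k$ does by induction. The $Z_k$ are the moments of the finitely supported measure with masses $(x'c_n)^2$ at the points $x'U_nx$. This measure is therefore the same in both structures.

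For a dense set of rational $x$, distinct matrices among the $U_n(s)$ and $U_m^*(s)$ give distinct points. For such $x$ and every matrix $U$,

$$\sum_{n\in J:\,U_n=U}(x'c_n)^2=\sum_{m\in J^*:\,U^*_m=U}(x'c^*_m)^2.$$

By continuity this holds for all $x$. ∎

### A.3. Proof of Theorem 3

Up to finite-variation terms, $d\Sigma=-\Sigma\,d\Omega\,\Sigma$, and so $C\,d\Sigma\,C'=-dM$ with $M=G+G'$. Therefore $\mathcal F(x,y;z,w):=F(C'x,C'y;C'z,C'w)$ is the spot covariation of $x'My$ and $z'Mw$.

The entry $M_{ij}$ involves only rows $i$ and $j$ of $G$. This gives $R_n(C)=0$ for an autonomous equation. Again up to finite variation, row $n$ of $dG$ is

$$e^{-h_n/2}\,db_n'\,C^{-1}-\tfrac12\,dh_n\,e_n'.\tag{A.1}$$

For $k\ne l$, the entry $M_{kl}$ is thus driven by $b_k$ and $b_l$ alone. This gives $R(C)=0$ for autonomous coefficients.

For the converse, write $W_n=W_{nn}$ and $W=(W_1,\dots,W_N)$. Then $\mathcal F$ is affine in $W$, with linear part

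$$\mathcal F_0(x,y;z,w)=\sum_n\big(x_nz_n\,y'W_nw+x_nw_n\,y'W_nz+y_nz_n\,x'W_nw+y_nw_n\,x'W_nz\big).$$

**Lemma A.2.** *Let $\mathcal Z$ be a semi-algebraic set of dimension at most $d$. Let $g(\zeta,W)$ be semi-algebraic and affine in $W\in\mathbb R^D$, with linear part of rank greater than $d$ for each $\zeta\in\mathcal Z$. Then the set of $W$ for which $g(\cdot,W)$ has a zero in $\mathcal Z$ is semi-algebraic and has measure zero.*

*Proof.* The zero set of $g$ has fibres of dimension at most $D-d-1$ over $\mathcal Z$. It thus has dimension at most $D-1$, and so does its projection on $\mathbb R^D$ (Bochnak et al., 1998). ∎

*Part (a).* With $q=q_n$, the criterion $R_n$ is the norm of the quadratic form

$$g(q):z\mapsto\mathcal F(q,q;\Pi_qz,\Pi_qz),\qquad\Pi_q=I-qq'.$$

On $q^\perp$, its linear part is $4\sum_mq_mz_m(W_mq)'z$, where subscripts on $q$ and $z$ now denote coordinates.

Suppose that $q$ has exactly $k\ge2$ nonzero coordinates. Such unit vectors form a set of dimension $k-1$. The linear forms $z_m$ with $q_m\neq0$ span a space of dimension $k-1$ on $q^\perp$, and the vectors $W_mq$ can be chosen freely. The range of the linear part therefore consists of all quadratic forms on $q^\perp$ that vanish on a given subspace of codimension $k-1$. Its dimension is

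$$(k-1)(N-1)-\tfrac12(k-1)(k-2)=(k-1)(N-k/2).$$

This exceeds $k-1$ because $k\le N$ and $N\ge3$. By Lemma A.2, generically $g$ has no zeros other than possibly the $\pm e_m$.

Next consider the derivative of $g$ at $e_1$ in a unit direction $\delta\perp e_1$. Evaluated at $z\perp e_1$, its linear part is

$$4\sum_{m\ge2}\delta_mz_m\,e_1'(W_m-W_1)z .$$

Varying one $W_m$ with $\delta_m\ne0$ shows that the rank is at least $N-1$. The directions $\delta$ form a set of dimension $N-2$. By Lemma A.2, the derivative is generically injective at $e_1$, and likewise at every $\pm e_m$. The inequality follows near these points by Taylor's theorem and elsewhere by compactness.

*Part (b).* Let $p=N(N-1)/2$ and index $\mathbb R^p$ by unordered pairs of distinct indices. Define $a_n=(q_{in}q_{jn})_{i<j}$, $w_n=(q_i'W_nq_j)_{i<j}$ and

$$Z=\sum_n(a_nw_n'+w_na_n').$$

For the indices that occur in $R$,

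$$\mathcal F_0(q_i,q_j;q_k,q_l)=Z_{ik,jl}+Z_{il,jk}.$$

For $i=j$ this is $2Z_{ik,il}$. For four distinct indices, the three pairings give the three pairwise sums of $Z_{ij,kl}$, $Z_{ik,jl}$ and $Z_{il,jk}$. The linear parts of the restrictions are thus in linear bijection with the off-diagonal entries of $Z$.

Let $r$ be the dimension of the span of the $a_n$, and let $\mathcal L$ be its orthogonal complement. The $w_n$ can be chosen freely. So $Z$ ranges over all symmetric matrices whose quadratic form vanishes on $\mathcal L$, a space of dimension $rp-r(r-1)/2$.

The diagonal matrices in this space form a subspace of dimension at most $r$. Indeed, $\mathcal L$ has a basis that reduces to the standard basis on some $p-r$ coordinates. Vanishing on these basis vectors imposes $p-r$ independent conditions on a diagonal form. The rank of the linear part is therefore at least

$$rp-\tfrac12r(r-1)-r=\tfrac12r(r+1)+r(p-r-1).\tag{A.2}$$

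It remains to bound the dimension of the set of $Q$ with a given $r$. A relation $\sum_n\lambda_na_n=0$ says that $Q\,\mathrm{diag}(\lambda)Q'$ is diagonal. Equivalently, $\lambda$ is constant on the connected components of the bipartite graph of nonzero entries of $Q$. This graph thus has $N-r$ components. Up to row and column permutations, $Q$ is block diagonal with $N-r$ orthogonal blocks. Such matrices form a set of dimension at most $r(r+1)/2$.

The case $r=0$ gives the signed permutations. Otherwise $1\le r\le N-1<p-1$, because $N\ge4$. By (A.2) and Lemma A.2, $R$ generically has no zeros other than possibly the signed permutations.

Finally, differentiate the restrictions at $Q=I$ in an antisymmetric direction $\Theta$ with $|\Theta|=1$. All $a_n$ vanish at $Q=I$, so the same rank computation applies with their derivatives $\dot a_n$ in their place. Now

$$\sum_n\lambda_n\dot a_n=\big(\Theta_{ij}(\lambda_j-\lambda_i)\big)_{i<j}.$$

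The $\dot a_n$ thus span a space of dimension $r\ge1$ exactly when the graph of $\Theta$ has $N-r$ components. Such $\Theta$ form a set of dimension less than $r(r+1)/2$. By (A.2) and Lemma A.2, the derivative is generically injective. Since $R$ is invariant to signed permutations of the rows, the inequality follows as in (a). ∎

### A.4. Proofs of Theorems 4 and 5(a)

**Lemma A.3.** *Let Assumption 3 and either Assumption 1 or 2 hold, and put $S_j=\ell^{-1}\sum_{t\in I_j}u_tu_t'$. Then $\max_j|\hat\Sigma_j-S_j|=O_P(T^{-1/2+\eta})$ for every $\eta>0$. Moreover, $\hat\Sigma\to\Sigma(s)$ in probability.*

*Proof.* We use Theorem 1 of Abbasi-Yadkori et al. (2011). It states that if $\zeta_t$ are predictable vectors and $\epsilon_t$ are conditionally sub-Gaussian with variance proxy $v$, then with probability at least $1-\delta$,

$$\Big(\sum\zeta_t\epsilon_t\Big)'\Big(I+\sum\zeta_t\zeta_t'\Big)^{-1}\Big(\sum\zeta_t\epsilon_t\Big)\le v\Big\{\log\det\Big(I+\sum\zeta_t\zeta_t'\Big)+2\log\frac1\delta\Big\}.$$

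On one block write $Y=U+X\bar A'+D$. Here $U$ has rows $u_t'$, $\bar A$ is the first slope matrix of the block, and $D$ has rows $x_t'(A_t-\bar A)'$. By Assumption 3, $|D|^2=O_P(T^\eta)$ for every $\eta>0$, uniformly over blocks.

Let $H=X(I+X'X)^{-1}X'$, so that $(I+XX')^{-1}=I-H$. Condition on the parameter paths. Apply the inequality with $\delta=1/T$ to the rows of $X$ and of $D$, and to each coordinate of $u_t$. The maximum of $|\Sigma_t|$ over the blocks is $O_P(1)$. A union bound gives, uniformly over blocks,

$$\mathrm{tr}\,U'HU=O_P(\log T),\qquad|U'D|^2\le(1+|D|^2)\,O_P(\log T).$$

We also have $X'(I-H)X\preceq I$ and $(I-H)X=X(I+X'X)^{-1}$. Expanding $Y'(I-H)Y$ yields

$$\ell\,|\hat\Sigma_j-S_j|\le\mathrm{tr}\,U'HU+2(\mathrm{tr}\,U'HU)^{1/2}(|\bar A|+|D|)+2|U'D|+2|\bar A|^2+2|D|^2 .$$

This proves the first claim. The second follows from continuity of $\Sigma$ at $s$ and Chebyshev's inequality given $\theta$. ∎

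*Proof of Theorem 4.* The pairs $(\theta,\text{data})$ and $(\theta^\circ,\text{data})$ have the same distribution. By Lemma A.3, $\Omega(r)-\Omega^\circ(r)\to0$ in probability for every rational $r\in(0,1)$.

The distributions of $(\theta,\theta^\circ)$ have fixed marginals, so they are tight. Under any weak limit, both coordinates have the prior distribution and $\Omega(\cdot)=\Omega^\circ(\cdot)$.

Let $\Phi$ be either functional of the path considered in the theorem. It is measurable, since $\Psi$ is determined by the path. By Proposition 2, $\Phi(\theta)=\Phi(\theta^\circ)$ almost surely under any weak limit.

By Lusin's theorem, $\Phi$ is continuous on a compact set $\mathcal K$ of prior mass at least $1-\epsilon$. The pairs in $\mathcal K\times\mathcal K$ whose values of $\Phi$ are at least $\delta$ apart form a closed set. This set has measure zero under every weak limit, so its probability tends to zero by the portmanteau theorem. Since $\epsilon$ and $\delta$ are arbitrary, the result follows. ∎

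*Proof of Theorem 5(a).* We show that $|\hat\Sigma-\Sigma(s)|+|\hat F-F(s)|=O_P(T^{-1/8})$. We first treat the estimators with $S_j$ in place of $\hat\Sigma_j$.

Replace the map from $\theta$ to $\Sigma$ by a smooth positive definite map that agrees with it on a large compact set of nonsingular states and is constant outside a larger compact set. For large $T$, this changes the $S_j$ with arbitrarily small probability. We may thus assume the following:

- $\Sigma$ is a bounded Itô process;
- its drift and spot covariation have bounded fourth moments;
- $E|F(r)-F(s)|\le K|r-s|^{1/2}$.

Write $\mathrm{vec}\,S_j=\xi_j+\epsilon_j$, where $\xi_j$ is the block average of $\mathrm{vec}\,\Sigma_t$. Given $\theta$, the $\epsilon_j$ are independent and centred, with fourth moments at most $K\Delta^2$. In particular, $S_1-\Sigma(s)=O_P(\Delta^{1/2})$. The sum in (5.1) has three parts.

*Terms in $\epsilon$ only.* The squares telescope to $\epsilon_{k+2}^{\otimes2}-\epsilon_2^{\otimes2}$. For $i=1,2$, the products $\epsilon_j\epsilon_{j+i}'$ are centred and uncorrelated across $j$. The total is $O_P(k^{1/2}\Delta)$.

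*Mixed terms.* Given $\theta$, these form a sum of independent centred terms. Since $E|\xi_{j+1}-\xi_j|^2\le K\Delta$, the sum has second moment $O(k\Delta^2)$.

*Terms in $\xi$ only.* For $i=1,2$, we have $\xi_{j+i}-\xi_j=\int\chi_{ji}(r)\,d\,\mathrm{vec}\,\Sigma(r)$, where

$$\chi_{ji}(r)=\ell^{-1}\sum_{t\in I_j}1\{t/T<r\le t/T+i\Delta\},\qquad\int\chi_{ji}^2\,dr=i\Delta-\ell^{-2}\sum_{t,t'\in I_j}\frac{|t-t'|}T.$$

Hence $\int(\chi_{j2}^2-\chi_{j1}^2)\,dr=\Delta$ exactly. The drift contributes $O(\Delta^{3/2})$ in $L^1$ to each outer product.

The outer product of the martingale part equals $\int\chi_{ji}^2F\,dr$ plus a centred error. By the Burkholder–Davis–Gundy inequality, this error is $O(\Delta)$ in $L^2$. Errors whose indices $j$ differ by at least three are uncorrelated. Replacing $F(r)$ by $F(s)$ costs $O(\Delta(k\Delta)^{1/2})$ in $L^1$ for each $j$.

Dividing by $k\Delta$, the total error is

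$$O_P\big(k^{-1/2}+\Delta^{1/2}+(k\Delta)^{1/2}\big)=O_P(T^{-1/8}).$$

By Lemma A.3, returning from $S_j$ to $\hat\Sigma_j$ adds only $O_P(T^{-1/2+\eta}\Delta^{-1/2})=O_P(T^{-1/4+\eta})$ for small $\eta$.

Write the estimated and true candidates as $O\hat\Sigma^{-1/2}$ and $O\Sigma^{-1/2}$, with $O$ orthogonal. The estimated and true versions of $R$, and of $(\sum_{n\le n_0}R_n^2)^{1/2}$, differ by $O_P(T^{-1/8})$ uniformly in $O$. The relevant true criterion has minimum zero, so it is $O_P(T^{-1/8})$ at the estimated minimiser. Theorem 3 now gives the result. The approximated rows are distinct because the rows of $Q$ are orthogonal. ∎

### A.5. Proof of Theorem 5(b)

Rotating the whole path would in general change its quadratic variation and make its distribution singular to the original one. We therefore rotate only its values on a grid.

In this proof let $k=\lceil T^{1/4}\rceil$, $\Delta=k^{-2}$ and $s_j=s+j\Delta$ for $|j|\le k$. For $a\in[0,1]$, let $O_j$ rotate the first two coordinates by the angle

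$$\alpha_j=ak^{-1/2}(1-|j|/k).$$

Put $\Lambda=\mathrm{diag}(e^{h_n})$ and $M_j=\Lambda(s_j)^{1/2}O_j\Lambda(s_j)^{-1/2}$. Define $B^a$ by adding to $B$ the linear interpolation of the values $(M_j-I)B(s_j)$, extended by zero outside the window $[s_{-k},s_k]$. Let $\theta^a=(B^a,h)$. Then $C^a(s_j)=O_jC(s_j)$. Note that

$$|\alpha_{j+1}-\alpha_j|+|\alpha_j|\Delta^{1/2}\le2ak^{-3/2}.\tag{A.3}$$

*Step 1: the distributions of $\theta^a$ and $\theta$ are close.* Given $h$, the transformation is linear with determinant one on the grid values. It leaves unchanged the Brownian bridges between grid points, the two end values and the path outside the window.

For a matrix $X$ with rows $X_n'$, write $\|X\|^2=\sum_{n\le2}X_n'V_n^{-1}X_n$. Let $\delta_j=B(s_{j+1})-B(s_j)$. The Kullback–Leibler divergence of the distribution of $\theta^a$ from that of $\theta$ is

$$\frac1{2\Delta}\sum_{j=-k}^{k-1}E\Big\{\big\|M_{j+1}\delta_j+(M_{j+1}-M_j)B(s_j)\big\|^2-\|\delta_j\|^2\Big\}.$$

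The increment $\delta_j$ is centred, has independent rows, and is independent of $h$ and $B(s_j)$. All cross terms therefore have mean zero. We have $E\|\delta_j\|^2=2N\Delta$ and

$$E\|M_{j+1}\delta_j\|^2\le\Delta\big(2N\cos^2\alpha_{j+1}+K\sin^2\alpha_{j+1}\big)\le\Delta(2N+Ka^2/k).$$

By (A.3) and the finiteness of all Gaussian and log-normal moments, $E\|(M_{j+1}-M_j)B(s_j)\|^2\le Ka^2k^{-3}$. Each of the $2k$ terms thus contributes at most $Ka^2/k$. By Pinsker's inequality, the total variation distance is at most $Ka$.

*Step 2: the two paths generate similar data.* Let $D_j(r)=\Lambda(r)^{1/2}(O_j-I)C(r)$. For $r\in[s_j,s_{j+1}]$, the matrix $\Lambda(r)^{1/2}\{C^a(r)-O_jC(r)\}$ is a convex combination of $D_j(s_j)-D_j(r)$ and $D_{j+1}(s_{j+1})-D_j(r)$. By (A.3) and Hölder's inequality,

$$E|C^a(r)-O_jC(r)|^2\le Ka^2k^{-3}.$$

The matrices $O_jC$ and $C$ imply the same distribution of $u_t$. The squared Hellinger distance between that distribution and the one implied by $C^a$ is at most $K|C^a(O_jC)^{-1}-I|^2$. This follows from smoothness when the norm is small and from boundedness of the distance otherwise.

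The window contains at most $2T/k+1\le3k^3$ observations, and squared Hellinger distances are subadditive over independent observations. Hence, for every $K_1$, the expected total variation distance between the two conditional distributions of $(u_t)_{t\le T}$ is at most

$$P\Big(\sup_{|r-s|\le1/k}|C(r)^{-1}|>K_1\Big)+KK_1a .$$

Since $A(\cdot)$ is independent of $(\theta,\varepsilon)$, the same bound holds for the data.

*Step 3: conclusion.* Let $y$ be generated by $\theta$. By Steps 1 and 2, the upper limit as $T\to\infty$ of the total variation distance between $(\theta^a,y)$ and $(\theta,y)$ is at most

$$\eta(a)=\inf_{K_1}\big\{P(|C(s)^{-1}|\ge K_1)+K(1+K_1)a\big\}.$$

The function $\eta$ is nondecreasing and tends to zero as $a\downarrow0$.

Fix an integer $m$ and set $a_i=ia/m$ for $i=0,\dots,m$. Let $E_i$ be the event that one of the $2N$ vectors $\pm\hat c_n$ lies within $\kappa T^{-1/8}$ of $c_1^{a_i}(s)$. Then $P(E_0)\le P(E_i)+\eta(a)+o(1)$.

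The points $c_1^{a_i}(s)$ are at least $ak^{-1/2}/(2m|C(s)^{-1}|)$ apart. When this exceeds $2\kappa T^{-1/8}$, at most $2N$ of the events $E_i$ can occur. Averaging over $i=1,\dots,m$ gives

$$\limsup_{T\to\infty}P(E_0)\le\frac{2N}m+\eta(a)+P\Big(|C(s)^{-1}|\ge\frac a{8m\kappa}\Big).$$

Let $\kappa\downarrow0$, then $m\to\infty$, then $a\downarrow0$. ∎

### A.6. Proof of Corollary 2

The lower bound is Theorem 5(b). For the upper bound, the moment and autonomy conditions of Theorem 5(a) are immediate. Two conditions remain.

*The exceptional set is avoided.* By (A.1), $W_{nm}=\Xi_{nm}e_ne_m'/4$ for $n\ne m$, and

$$W_{nn}=e^{-h_n}(C^{-1})'V_nC^{-1}+\Xi_{nn}e_ne_n'/4.$$

For each state with nonsingular $B$, the exceptional values of $(V_1,\dots,V_N)$ therefore form a null set. The matrix $B(s)$ has a density and is independent of $h(s)$, whose distribution does not depend on the $V_n$. By Fubini's theorem, for almost every $(V_1,\dots,V_N)$ the exceptional set is almost surely avoided.

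*Assumption 3 holds.* Given the other rows, the distance from a row of $B(r)$ to their span has density at most $Kr^{-1/2}$. The quantity $|B(r)^{-1}|^2$ is the sum of the inverse squares of these distances. Hence $P(|B(r)^{-1}|>x)\le Kr^{-1/2}/x$, and a union bound gives $\max_{t\le T}|u_t|=O_P(T^2)$.

By continuity at $s$, the maximum of $|u_t|$ over $|t-sT|\le4T^{3/4}$ is $O_P(\log T)$. The moving-average weights decay geometrically, so earlier errors contribute $o_P(1)$ to the regressors in Assumption 3. Those regressors are therefore uniformly $O_P(\log T)$. ∎
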